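\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\gw}[2]{\langle #1\rangle_{#2}}
\newcommand{\GW}[1]{\langle\!\langle #1\rangle\!\rangle}

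\begin{document}

\title[Multiplicities and quantum $K$-theory]{Multiplicities of Schubert
divisors and Euler characteristics in quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buch, Chung, Li, and Mihalcea showed that the quantum $K$-theory product of
two opposite Schubert classes on a flag variety $G/P$ has Euler
characteristic $q^d$, where $d$ is the least degree of a rational curve
meeting both Schubert varieties. We give a short proof of this theorem,
including the existence of a least degree, that uses neither quantum
cohomology nor the quantum Bruhat graph. The coordinates of $d$ are the
multiplicities of certain Schubert divisors along one of the two varieties,
and a curve of degree $d$ is obtained as the principal part of a general
line.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct construction of a curve of least degree between two
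opposite Schubert varieties in a complex flag variety $X=G/P$. The
construction yields a short proof of the formula of Buch, Chung, Li, and
Mihalcea \cite{BCLM} for Euler characteristics in quantum $K$-theory.

Let $T$ be a maximal torus of $G$ and put $\Gamma=K_T(\pt)$. We write $\cO_v$
and $\cO^u$ for the classes in $K_T(X)$ of a Schubert variety $X_v$ and an
opposite Schubert variety $X^u$. Givental \cite{Giv} and Lee \cite{Lee}
defined a product $\star$ on
$\QK_T(X)=K_T(X)\otimes_\Gamma\Gamma\llbracket q\rrbracket$, where the
monomials $q^d$ are indexed by the effective degrees $d\in H_2(X,\Z)$.
Extending the sheaf Euler characteristic linearly over
$\Gamma\llbracket q\rrbracket$ gives a map
$\chi:\QK_T(X)\to\Gamma\llbracket q\rrbracket$. We will prove the following
statement.

\begin{mainthm}[Buch, Chung, Li, and Mihalcea]
The degrees of the rational curves that connect $X^u$ to $X_v$ have a least
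element $\dist_X(u,v)$ in the partially ordered group $H_2(X,\Z)$, and
\[
  \chi(\cO^u\star\cO_v)=q^{\dist_X(u,v)}\,.
\]
\end{mainthm}

The cominuscule case is due to Buch and Chung \cite{BC}. There $H_2(X,\Z)$
has rank one, so a least degree exists automatically. In general its
existence is the main step of \cite{BCLM}. That paper uses a theorem of Fulton
and Woodward \cite{FW} to translate the question into quantum cohomology. For
$G/B$ the answer is then supplied by a theorem of Postnikov \cite{Pos}, which
rests on the study of paths in the quantum Bruhat graph \cite{BFP}. The case
of $G/P$ is reached by lifting chains of $T$-stable curves from flag varieties
of Picard rank one. The quantum Bruhat graph is also the source of the least
degree in recent work such as \cite{GGG,HY}.

We replace all of these steps with one elementary argument. Let $X_{s_\be}$ be
the Schubert curves in $X$ and $X^{s_\be}$ the dual Schubert divisors. We show
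that
\begin{equation}\label{eqn:formula}
  \dist_X(u,v)=\sum_\be m_\be\,[X_{s_\be}]\,,\qquad\text{where}\quad
  m_\be=\min_{x\in X_v}\,\mult_x(u.X^{s_\be})\,.
\end{equation}
An irreducible curve that meets $X_v$ and does not lie in $u.X^{s_\be}$
intersects this divisor at least $m_\be$ times, which gives the lower bound.
To attain it, we take a line through a general point of $X_v$ in an affine
chart. This line has the right intersection multiplicities at that point. Its
other intersections with the divisors can be removed by taking a principal
part, because the complement of the divisors is a unipotent group.

We have not seen \eqref{eqn:formula} or this construction elsewhere, but both
underlying ideas are old. Rational curves are a standard tool for bounding
multiplicities of divisors, see e.g.\ \cite{HK}. Maps from $\bP^1$ to a flag
variety were described by their principal parts by Gravesen \cite{Gra} and by
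Boyer, Hurtubise, Mann, and Milgram \cite{BHMM}, and the same principle gives
the factorization of zastava spaces \cite{FM}.

The passage from the least degree to the Euler characteristic follows known
lines. We compute the two-point invariants by the method of Buch, Chaput,
Mihalcea, and Perrin \cite{BCMP} and Buch and Mihalcea
\cite[Remark~7.5]{BMnbhd}, and we sum over degrees as in \cite{BCLM}. These
arguments are included in full. Apart from classical facts about Schubert
varieties and the definition of $\QK_T(X)$, we quote only the basic properties
of the space of stable maps listed in Section~\ref{sec:maps} and Koll\'ar's
theorem on higher direct images.

Formula \eqref{eqn:formula} is proved in Section~\ref{sec:dist}, and the Euler
characteristic is computed in Section~\ref{sec:qk}.

\section{Distances and multiplicities}\label{sec:dist}

\subsection{Flag varieties}

Let $G$ be a connected semisimple complex algebraic group, $B$ and $B^-$
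opposite Borel subgroups with $B\cap B^-=T$, and $P\supset B$ a parabolic
subgroup. The $T$-fixed points $w.P$ of $X=G/P$ are indexed by the set $W^P$
of minimal coset representatives in the Weyl group. Set
$X_w=\overline{Bw.P}$ and $X^w=\overline{B^-w.P}$. Then $X^u$ meets $X_w$ if
and only if $u.P\in X_w$. Some unipotent subgroup of $B$ acts simply
transitively on the cell $Bw.P$, and $X_w$ is a rational variety with rational
singularities. See \cite[\S14]{Bor}, \cite{Bri}, and \cite{Ram} for these
facts and the others in this subsection.

Throughout, $\be$ runs over the simple roots with $s_\be\in W^P$. The classes
of the curves $X_{s_\be}\cong\bP^1$ form a basis of $H_2(X,\Z)$, dual to the
classes of the divisors $X^{s_\be}$. We write degrees as
$d=\sum d_\be[X_{s_\be}]$ and compare them coordinatewise. The complement of
$\bigcup X^{s_\be}$ is the big cell $B^-.P$. It is an affine space, on which
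the unipotent radical $R\subset B^-$ of the parabolic subgroup opposite to $P$
acts simply transitively.

Fix $u,v\in W^P$, and translate the big cell by $u$:
\[
  N=uRu^{-1}\,,\qquad D_\be=u.X^{s_\be}\,,\qquad
  U=Nu.P=X\ssm\textstyle\bigcup_\be D_\be\,.
\]
The group $N$ preserves each $D_\be$ and acts simply transitively on $U$.
Since $N$ is the product of its root subgroups in any order, we have
$N\subset BB^-$. Let $\mult_x(D_\be)$ be the order of vanishing at $x$ of a
local equation of $D_\be$, and define
\[
  m_\be=\min_{x\in X_v}\,\mult_x(D_\be)\,,\qquad
  m=\sum_\be m_\be\,[X_{s_\be}]\,.
\]

\subsection{Stable maps}\label{sec:maps}

For $d\geq0$, let $M=\Mb_{0,3}(X,d)$ be the space of three-pointed stable maps
of genus zero and degree $d$, with its $G$-equivariant evaluation maps
$\ev_i:M\to X$. It is projective and has finite quotient singularities, hence
rational singularities \cite{FP}. It is also irreducible and rational
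\cite[Cor.~1 and Thm.~3]{KP}; see also \cite{Tho}. The maps with irreducible
domain form a dense open $G$-stable subset $M^\circ$ \cite{FP}. We regard its
points as morphisms $f:\bP^1\to X$, with $\ev_1(f)=f(\infty)$ and
$\ev_2(f)=f(0)$.

Put $M_v=\ev_2^{-1}(X_v)$. We say that \emph{a rational curve of degree $d$
connects $X^u$ to $X_v$} if $\ev_1(M_v)$ meets $X^u$. Thus reducible and
constant curves are allowed, as in \cite{BCLM}. The next lemma and its proof
come from \cite[\S\S2--3]{BCMP}. Unirational varieties are understood to be
irreducible.

\begin{lemma}\label{lem:nbhd}
The variety $M_v$ is unirational and has rational singularities. Its image
under $\ev_1$ is a Schubert variety $X_{v(d)}$, and the general fiber of
$M_v\to X_{v(d)}$ is unirational.
\end{lemma}

\begin{proof}
If a subgroup $H\subset G$ acts simply transitively on $H.x\subset X$ and
$\pi:Y\to X$ is $H$-equivariant, then the action gives an isomorphism
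\begin{equation}\label{eqn:product}
  H\times\pi^{-1}(x)\cong\pi^{-1}(H.x)\,.
\end{equation}
Applied to the translates of the big cell, this shows that $\ev_2:M\to X$ is a
Zariski locally trivial fibration. The product of its fiber with an affine
space is open in $M$, so the fiber is unirational with rational singularities.
Since $X_v$ has these two properties, so does $M_v$. The image $\ev_1(M_v)$ is
closed, irreducible, and $B$-stable, hence a Schubert variety. By
\eqref{eqn:product}, each fiber over its open cell is the image of a dense
open subset of $M_v$, and is therefore unirational.
\end{proof}

\subsection{Principal parts}

Let $t$ be the coordinate on $\bP^1$. Principal parts at $t=0$ can be taken in
any unipotent group.

\begin{lemma}\label{lem:factor}
Let $N$ be a complex unipotent group. Every rational map
$n:\bP^1\dashrightarrow N$ is a product $n=ab$ of rational maps to $N$ such
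that $a$ is regular at $0$ with $a(0)=1$, and $b$ is regular on
$\bP^1\ssm\{0\}$.
\end{lemma}

\begin{proof}
For the additive group $\Ga$, let $b$ be the sum of the terms of degree at
most zero in the Laurent expansion of $n$ at $0$. In general we use induction
on $\dim N$. If $N\neq1$, write $N=N'\rtimes\Ga$, and factor the projection of
$n$ to $\Ga$ as $a_1b_1$. Then $a_1^{-1}nb_1^{-1}$ takes values in $N'$, so it
has a factorization $a_2b_2$. Take $a=a_1a_2$ and $b=b_2b_1$.
\end{proof}

\subsection{Distance}

We can now show that $\dist_X(u,v)$ exists and equals $m$.

\begin{thm}\label{thm:dist}
A rational curve of degree $d$ connects $X^u$ to $X_v$ if and only if
$d\geq m$. For $d=m$, the curve can be chosen with domain $\bP^1$.
\end{thm}

\begin{proof}
Suppose that such a curve exists. Then $X^u$ meets $X_{v(d)}$, so
$u.P\in X_{v(d)}$, and the open subset $M_v\cap\ev_1^{-1}(U)$ of $M_v$ is not
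empty. The open subset $M_v\cap M^\circ$ is not empty either, since $G$ acts
transitively on $X$. As $M_v$ is irreducible, there is a map $f:\bP^1\to X$ of
degree $d$ with $f(0)\in X_v$ and $f(\infty)\in U$. Its image is not contained
in $D_\be$, so
\[
  d_\be=\deg(f^*D_\be)\geq\ord_0(f^*D_\be)\geq\mult_{f(0)}(D_\be)\geq m_\be\,.
\]

For the converse, recall that multiplicity is upper semicontinuous. Since
$X_v$ is irreducible, some point $x\in X_v$ satisfies $\mult_x(D_\be)=m_\be$
for all $\be$ at once. Identify a translate of the big cell containing $x$
with a vector space with origin $x$. A general line through the origin gives a
morphism $f:\C\to X$ with
\[
  f(0)=x\qquad\text{and}\qquad\ord_0(f^*D_\be)=m_\be\ \text{ for all }\be\,.
\]
These orders are finite, so $f(t)\in U$ for general $t$. Hence
$f(t)=n(t)u.P$ for a rational map $n:\bP^1\dashrightarrow N$. Factor $n=ab$ as
in Lemma~\ref{lem:factor}, and set
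\[
  h(t)\ =\ b(t)u.P\ =\ a(t)^{-1}.f(t)\,.
\]
The first expression shows that $h$ is regular on $\bP^1\ssm\{0\}$ and maps
this set into $U$. The second shows that $h$ is regular at $0$, with $h(0)=x$.
It also shows that $h^*D_\be=f^*D_\be$ near $0$, because the action map
$N\times X\to X$ pulls the divisor $D_\be$ back to $N\times D_\be$. Therefore
$h^*D_\be=m_\be\cdot[0]$ for every $\be$, and $h$ has degree $m$.

Write $b(\infty)=gg'$ with $g\in B$ and $g'\in B^-$. The translate $g^{-1}.h$
sends $0$ to $g^{-1}.x\in X_v$ and $\infty$ to $g'u.P\in X^u$, which settles
the case $d=m$. For $d\geq m$, attach $d_\be-m_\be$ translates of $X_{s_\be}$
for each $\be$, at distinct unmarked points of $\bP^1$.
\end{proof}

\begin{remark}
Let $\pi_\be:X\to Z_\be$ be the projection to the flag variety of Picard rank
one given by $\be$. This map is smooth, it sends $X_v$ onto $(Z_\be)_v$, and
$D_\be$ is the inverse image of $u.(Z_\be)^{s_\be}$. Smooth pullback preserves
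multiplicities, so $m_\be$ is the distance between $(Z_\be)^u$ and
$(Z_\be)_v$. This recovers the description of $\dist_X(u,v)$ by its
projections in \cite{BCLM}.
\end{remark}

\section{Quantum $K$-theory}\label{sec:qk}

\subsection{$K$-theory}

For a projective $T$-variety $Y$, let $\chi_Y$ denote the equivariant sheaf
Euler characteristic, with values in $\Gamma$. Each of the families
$\cO_w=[\cO_{X_w}]$ and $\cO^w=[\cO_{X^w}]$, for $w\in W^P$, is a
$\Gamma$-basis of $K_T(X)$. The product $\cO^u\cdot\cO_w$ is the class of the
structure sheaf of the Richardson variety $X^u\cap X_w$. When this variety is
not empty, the only cohomology of its structure sheaf consists of the constant
functions \cite[\S4]{Bri}. This gives the classical formula
\begin{equation}\label{eqn:classical}
  \chi_X(\cO^u\cdot\cO_w)=
  \begin{cases}
    1 & \text{if $X^u\cap X_w\neq\emptyset$,}\\
    0 & \text{otherwise.}
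  \end{cases}
\end{equation}
In particular $\chi_X(\cO^u)=\chi_X(\cO_w)=1$. We also need the following
general fact.

\begin{thm}[Koll\'ar]\label{thm:kollar}
Let $\pi:Y\to Z$ be a surjective morphism of irreducible complex projective
varieties with rational singularities. If its general fiber is unirational,
then $\pi_*\cO_Y=\cO_Z$ and $R^i\pi_*\cO_Y=0$ for $i>0$.
\end{thm}

This is \cite[Thm.~7.1]{Kol} applied to a desingularization of $Y$, as in
\cite[Thm.~3.1]{BMgrass}. The general fiber of the desingularization over $Z$
is smooth and unirational, so its structure sheaf has no higher cohomology
\cite[Cor.~4.18]{Deb}.

\subsection{Gromov-Witten invariants}

With $M=\Mb_{0,3}(X,d)$ as before, the three-point invariants of classes
$\ga_i\in K_T(X)$ are
\[
  \gw{\ga_1,\ga_2,\ga_3}{d}
  =\chi_M(\ev_1^*\ga_1\cdot\ev_2^*\ga_2\cdot\ev_3^*\ga_3)\,.
\]
By the string equation \cite{Giv,Lee}, the two-point invariants are obtained
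by taking $\ga_3=1$.

\begin{prop}\label{prop:gw}
The invariant $\gw{\cO^u,\cO_v,1}{d}$ equals $1$ if $d\geq\dist_X(u,v)$, and
it vanishes for all other $d\geq0$.
\end{prop}

\begin{proof}
The locally trivial fibration $\ev_2$ is flat, so
$\ev_2^*\cO_v=[\cO_{M_v}]$. Lemma~\ref{lem:nbhd} and Theorem~\ref{thm:kollar}
give $(\ev_1)_*[\cO_{M_v}]=\cO_{v(d)}$. This holds in $K_T(X)$, because the
natural map $\cO_{X_{v(d)}}\to(\ev_1)_*\cO_{M_v}$ is equivariant. By the
projection formula,
\[
  \gw{\cO^u,\cO_v,1}{d}=\chi_X(\cO^u\cdot\cO_{v(d)})\,.
\]
Theorem~\ref{thm:dist} says that $X^u$ meets $X_{v(d)}$ exactly when
$d\geq\dist_X(u,v)$, so the claim follows from \eqref{eqn:classical}.
\end{proof}

\subsection{The quantum product}

Let $\Gamma\llbracket q\rrbracket$ be the power series ring in variables
$q_\be$, and put $q^d=\prod q_\be^{d_\be}$. The series
\[
  \GW{\ga_1,\ga_2,\ga_3}=\sum_{d\geq0}q^d\,\gw{\ga_1,\ga_2,\ga_3}{d}
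\]
extends to a $\Gamma\llbracket q\rrbracket$-trilinear form on $\QK_T(X)$. The
pairing $\GW{\ga_1,\ga_2,1}$ is the quantum $K$-metric, and the quantum
product of \cite{Giv,Lee} is defined by requiring that
\begin{equation}\label{eqn:star}
  \GW{\ga_1\star\ga_2,\ga_3,1}=\GW{\ga_1,\ga_2,\ga_3}
  \qquad\text{for all }\ga_3\,.
\end{equation}
The next result completes the proof of the theorem in the introduction.

\begin{thm}\label{thm:main}
The identity $\chi(\cO^u\star\cO_v)=q^{\dist_X(u,v)}$ holds for all
$u,v\in W^P$.
\end{thm}

\begin{proof}
Set $S=\sum_{d\geq0}q^d$, a unit in $\Gamma\llbracket q\rrbracket$.
Proposition~\ref{prop:gw} says that
\[
  \GW{\cO^u,\cO_v,1}=q^{\dist_X(u,v)}\,S\,.
\]
The case $X_v=X$ gives $\GW{\cO^w,1,1}=S$ for every $w\in W^P$. By linearity,
$\GW{\ga,1,1}=\chi(\ga)\,S$ for every $\ga\in\QK_T(X)$. Now
\eqref{eqn:star} with $\ga_3=1$ yields
\[
  \chi(\cO^u\star\cO_v)\,S=\GW{\cO^u\star\cO_v,1,1}=\GW{\cO^u,\cO_v,1}
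  =q^{\dist_X(u,v)}\,S\,,
\]
and we cancel $S$.
\end{proof}

\subsection{Sums of structure constants}

We close with the consequence drawn in \cite{BCLM}.

\begin{cor}
For $\ga_1,\ga_2\in K_T(X)$, the series $\chi(\ga_1\star\ga_2)$ is a
polynomial in the $q_\be$, and its value at $q=1$ is
$\chi_X(\ga_1)\chi_X(\ga_2)$. In particular, if
$\cO^u\star\cO^v=\sum_{w,d}N^{w,d}_{u,v}\,q^d\,\cO^w$, then only finitely many
of the sums $\sum_wN^{w,d}_{u,v}$ are non-zero, and these add up to $1$.
\end{cor}

\begin{proof}
By bilinearity it suffices to check the first claim for $\ga_1=\cO^u$ and
$\ga_2=\cO_v$, where it follows from Theorem~\ref{thm:main}. The second claim
is the case $\ga_1=\cO^u$, $\ga_2=\cO^v$.
\end{proof}

\end{document}
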